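\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\pt}{\mathsf{pt}}
\newcommand{\ppt}{\mathsf{ppt}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\NW}{\mathrm{NW}}
\newcommand{\eps}{\varepsilon}

\title{On Minimum Numbers of Pseudo-Triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to subexponential factors, how few pseudo-triangulations a planar point set with a small convex hull can have.

Every set of $N$ points in general position with $o(N)$ hull vertices has at least $(8-o(1))^N$ pointed pseudo-triangulations and at least $(12-o(1))^N$ pseudo-triangulations. The previous bases were $4$ and $16/3$. The new ones are best possible, since a convex chain with one additional point attains both. We obtain them from a tight bound that holds for every prescribed set of pointed vertices.
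\end{abstract}

\section{Introduction}

Let $S$ be a set of $N$ points in the plane, no three on a line. A \emph{plane graph} on $S$ is a set of pairwise non-crossing segments with endpoints in $S$. A \emph{pseudo-triangle} is a simple polygon in which exactly three interior angles are smaller than $\pi$, and a \emph{pseudo-triangulation} of $S$ is a plane graph that uses all the points and partitions $\conv S$ into pseudo-triangles. A vertex is \emph{pointed} when its edges lie in an open half-plane bounded by a line through it, and a graph is pointed when all its vertices are. The survey of Rote, Santos, and Streinu~\cite{RSS08} describes the role of these graphs in rigidity theory, visibility, and motion planning.

Aichholzer, Aurenhammer, Krasser, and Speckmann~\cite{AAKS04} proved that convex position minimizes the number of pointed pseudo-triangulations, so that every set has $\Omega^*(4^N)$ of them.\footnote{A star indicates that polynomial factors are ignored.} Interior points appear to force many more. Aichholzer, Orden, Santos, and Speckmann~\cite{AOSS08} raised the question of which sets have the fewest pseudo-triangulations once the numbers of hull vertices and of interior points are fixed. They suggested a candidate for the case where at least half of the points are on the hull. We consider the opposite end of the range, where almost all of the points are interior. The corresponding question for all plane graphs was recently studied by Chen, Saini, Sheffer, and Zhang~\cite{CSSZ26}.

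The natural candidate at this end is the \emph{single chain}. It consists of $N-1$ points in convex position and one more point that sees all but one of their hull edges, so its hull is a triangle. Denote by $\pt_W(S)$ the number of pseudo-triangulations of $S$ whose set of pointed interior vertices is exactly $W$. The single chain satisfies $\pt_W=\Theta^*(2^{|W|}4^N)$ for every $W$~\cite{AOSS08}. We show that no set with a small hull has exponentially fewer.

\begin{theorem}\label{th:main}
For every $\eps>0$ there is a constant $C$ with the following property. If $S$ is a set of $N$ points in general position with $h$ hull vertices, and $W$ is any set of interior points of $S$, then
\[ \pt_W(S)\ \ge\ C^{-h}\,(1-\eps)^N\cdot 2^{|W|}\,4^N .\]
\end{theorem}

Let $\ppt(S)$ and $\pt(S)$ denote the numbers of pointed pseudo-triangulations and of all pseudo-triangulations of $S$. Taking for $W$ the set of all interior points, or summing over all $W$, gives the following.

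\begin{corollary}\label{co:main}
If $h=o(N)$, then $\ppt(S)\ge (8-o(1))^N$ and $\pt(S)\ge(12-o(1))^N$. In particular, the minimum values of $\ppt(S)$ and $\pt(S)$ over the sets with a triangular hull are $8^{N+o(N)}$ and $12^{N+o(N)}$.
\end{corollary}

Table~\ref{tab:1} compares this with the best earlier bounds that we know of. The base $16/3$ comes from combining~\cite{AAKS04} with the inequality $\pt_W\le 3\,\pt_{W\setminus\{v\}}$ of Randall, Rote, Santos, and Snoeyink~\cite{RRSS01}.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Quantity} & \textbf{Previous bound} & \textbf{New bound} & \textbf{Single chain}\\
\hline\hline
$\ppt(S)$ & $\Omega^*(4^N)$~\cite{AAKS04} & $(8-o(1))^N$ & $\Theta^*(8^N)$~\cite{AOSS08}\\
\hline
$\pt(S)$ & $\Omega^*((16/3)^N)$~\cite{AAKS04,RRSS01} & $(12-o(1))^N$ & $\Theta^*(12^N)$~\cite{AOSS08}\\
\hline
\end{tabular}
\caption{\small Lower bounds for sets of $N$ points with a triangular hull.\label{tab:1}}
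\end{table}

In Section~\ref{sec:known} we replace pseudo-triangulations with a weighted count of plane multigraphs. In Section~\ref{sec:funnel} we show that this count is large when the points form long non-crossing convex chains in a suitable polygon. There we prescribe three numbers at every vertex and construct a multigraph from which they can be read back. In Section~\ref{sec:cut} we deduce that a worst point set remains nearly worst when it is cut by lines. In Section~\ref{sec:caps} we use this to find long convex chains in any counterexample, which is a contradiction.

Several ingredients have precedents. Garc\'ia, Noy, and Tejel~\cite{GNT00} obtained lower bounds for all point sets by realizing combinatorial patterns without crossings. Part of our encoding makes each vertex responsible for one incident edge. Such assignments appear in Rote, Wang, Wang, and Xu~\cite{RWWX03}, and Ben-Ner, Schulz, and Sheffer~\cite{BSS13} used them for upper bounds. Fixing some of the vertices of a convex chain, as in Lemma~\ref{le:few}, is a device of Pach and Solymosi~\cite{PS98}. \vspace{2mm}

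\noindent{\bf Notation.}
We write $h(S)$ for the number of hull vertices of $S$. A \emph{triangle} $\Delta$ comes with a set of points in its interior, whose number is $|\Delta|$. A \emph{subtriangle} of $\Delta$ is spanned by three of the corners and interior points of $\Delta$.

An $x$-monotone path is a \emph{cap} if it turns right at every inner vertex, and a \emph{cup} if it turns left at every inner vertex. We allow paths with one or two vertices. A path is \emph{rising} if all its slopes are positive, and \emph{falling} if they are all negative. We write $u\prec v$ if both coordinates of $u$ are smaller than those of $v$. The open quadrant to the north-west of $v$ is $\NW(v)$. A segment \emph{passes above} $v$ if it meets the upward vertical ray from $v$.

All the numbers that we study depend only on the order type. We may therefore perturb the points, and we assume that no two of the segments that they span are parallel. We also assume that a point in the interior of the polygon under discussion shares no coordinate with another point.

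\section{Known results and a weighted count}\label{sec:known}

We rely on the following facts. The first two can be found in~\cite[Section 2]{RSS08}, and the third in~\cite{RRSS01}.

\begin{theorem}\label{th:known}
Let $S$ be a set of $N$ points with $h$ hull vertices.
\begin{enumerate}[(i)]
\item Every plane graph on $S$ is contained in a pseudo-triangulation with the same pointed vertices.
\item A pseudo-triangulation with $w$ pointed interior vertices has $3N-3-h-w$ edges.
\item Given a pseudo-triangulation and a pointed interior vertex $v$, one can insert an edge so as to obtain a pseudo-triangulation in which $v$ is the only vertex that has ceased to be pointed.
\end{enumerate}
\end{theorem}

Fix a number $0<t<1$ and put $s=\sqrt t$. All constants below may depend on $t$. Every point set comes with a subset $W$, which is inherited by its subsets and subtriangles. A \emph{$W$-graph} on $S$ is a plane graph whose edges have positive integer multiplicities, and in which every vertex of $W$ is pointed. We let $|G|$ be the number of edges of $G$, counted with multiplicity, and set
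\[ H(S)=\sum_{G} t^{|G|}, \]
where the sum is over all $W$-graphs on $S$.\footnote{This is the Hilbert series of the Stanley--Reisner ring of the complex of plane graphs that are pointed at $W$. We will not need this interpretation.}

A \emph{label} for a point $v$ is a triple of integers $(\sigma,k,k')$ with $k,k'\ge0$, subject to $kk'=0$ if $v\in W$. Its \emph{cost} is $|\sigma|/2+k+k'$. Define $\omega(v)$ to be the logarithm of the sum of $t^{\mathrm{cost}}$ over all labels for $v$. That is,
\[
e^{\omega(v)}=\frac{1+s}{1-s}\cdot\frac1{(1-t)^2}\quad (v\notin W),\qquad\quad
e^{\omega(v)}=\frac{1+s}{1-s}\cdot\frac{1+t}{1-t}\quad (v\in W).
\]
Let $\omega_0$ be the larger of the two values of $\omega(v)$, and let $\omega(S)=\sum_{v\in S}\omega(v)$. The \emph{deficiency} of $S$ is
\[ \df(S)=\omega(S)-\log H(S). \]
Since isolated vertices are pointed, we have $\df(S)\le\omega_0|S|$ and
\begin{equation}\label{eq:delete}
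\df(S)\le \df(S\setminus A)+\omega_0|A| \qquad\text{for every } A\subseteq S.
\end{equation}

\begin{theorem}\label{th:def}
For every $\eps>0$ there is a constant $C$ such that $\df(S)\le\eps|S|+C\,h(S)$ for all $S$ and $W$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:main}, assuming Theorem~\ref{th:def}]
By Theorem~\ref{th:known}, the edges of every $W$-graph belong to one of the pseudo-triangulations counted by $\pt_W(S)$, and each of these has fewer than $3N-|W|$ edges. Hence $H(S)\le \pt_W(S)\,(1-t)^{-(3N-|W|)}$. Since $1-t=(1-s)(1+s)$, this gives
\[ \pt_W(S)\ \ge\ e^{\omega(S)-\df(S)}(1-t)^{3N-|W|}\ =\ (1+s)^{2N}(1+t)^{|W|}\,e^{-\df(S)} .\]
We first choose $t$ close enough to $1$, and then apply Theorem~\ref{th:def}.
\end{proof}

The rest of the paper proves Theorem~\ref{th:def}. For a triangle $\Delta$, let $\df(\Delta)$ be the deficiency of the set formed by its corners and interior points. Let $\delta$ be the infimum of the numbers $d\ge0$ such that $\df(\Delta)\le d|\Delta|$ whenever $|\Delta|$ is sufficiently large, for every $W$.

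\begin{lemma}\label{le:triangles}
For every $\eps>0$ there is a constant $C$ such that $\df(S)\le(\delta+\eps)|S|+C\,h(S)$ for all $S$ and $W$.
\end{lemma}
\begin{proof}
We may assume that $|S|\ge3$. There is a constant $C_1$ with $\df(\Delta)\le(\delta+\eps)|\Delta|+C_1$ for every triangle. Divide $\conv S$ by diagonals into $h(S)-2$ triangles. The $W$-graphs of such a triangle $\Delta$ that do not use its sides have total weight $(1-t)^3H(\Delta)$. One such graph from each triangle gives a $W$-graph on $S$, because the shared vertices are hull vertices of $S$. Thus $\df(S)\le\sum_\Delta\bigl(\df(\Delta)-3\log(1-t)\bigr)$.
\end{proof}

It therefore suffices to prove that $\delta=0$.

\section{The number of graphs in a funnel}\label{sec:funnel}

A \emph{flow} on a point set $X$ is a plane multigraph whose edges have positive slopes. We direct the edges from left to right. The \emph{excess} of a vertex $v$ is its outdegree minus its indegree, and $\mu(v)$ is the smaller of the two degrees. Edges on the same side of $v$ are compared by their height close to $v$, and parallel copies are counted separately.

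Suppose that every point has a label $(\sigma(v),k(v),k'(v))$. We form $\mu(v)$ pairs of edges at $v$. If $v\in W$ and $k'(v)=0$, then for $i\le\mu(v)$ we pair the $i$-th lowest incoming edge with the $i$-th lowest outgoing edge. In all other cases we pair the $i$-th highest ones. Let $c(v)$ be the number of pairs that are cups and $c'(v)$ the number of pairs that are caps. Lowering an edge of a cap leaves it a cap, so the caps are the lowest pairs. The following properties hold for both ways of pairing.
\begin{enumerate}[(a)]
\item Replacing an edge at $v$ with a lower one on the same side does not increase $c(v)$ and does not decrease $c'(v)$.
\item Adding an incoming edge and an outgoing edge, each of them highest on its side, increases $c(v)$ by at most one and does not decrease $c'(v)$. If the two new edges form a cap, then $c(v)$ becomes $0$.
\item Deleting the lowest incoming edge and the lowest outgoing edge decreases $c'(v)$ by one if it was positive, and decreases $c(v)$ by one otherwise. The other number does not change. If $c'(v)>0$, then the two deleted edges form a cap.
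\end{enumerate}

We say that $v$ is \emph{covered} in a flow $F$ if $F$ contains a cup $u_0u_1\cdots u_j$ with the following properties. It passes above $v$, we have $u_0\prec v\prec u_j$, and $u_1,\ldots,u_{j-1}\in\NW(v)$. Moreover, the interior of the bounded region that it cuts off from $\NW(v)$ meets no point of $X$ and no edge of $F$.

A flow is \emph{admissible} if every vertex $v$ has excess $\sigma(v)$ and satisfies $c(v)\le k(v)$ and $c'(v)\ge k'(v)$.

\begin{lemma}\label{le:flow}
If an admissible flow exists, then there is one in which $c'(v)=k'(v)$ for every $v$, and no vertex with $c(v)<k(v)$ is covered.
\end{lemma}
\begin{proof}
Only finitely many flows have the given excesses. Let $F$ be an admissible flow that minimizes the sum of $\int_e y\,dx$ over its edges $e$. We show that if $F$ does not have the required properties, then we can replace a path of $F$ with a lower path between the same endpoints and keep $F$ admissible.

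We use the following construction. Let $p\prec q$ be points of $X$, and let $o$ be a point above the segment $pq$ in the closed axis-parallel rectangle spanned by $p$ and $q$. Suppose that no edge of $F$ crosses $po$ or $oq$, and that no edge enters the triangle $poq$ at $o$. The \emph{taut path} of $poq$ is the upper hull of $p$, $q$, and the points of $X$ in the interior of this triangle. It is a rising cap. An edge of $F$ can meet the interior of the triangle only within the convex hull of these points. Hence the taut path crosses no edge of $F$, and at each of its inner vertices its two edges are highest. By (b), adding the taut path preserves the conditions at its inner vertices.

Suppose that $c'(v)>k'(v)$. By (c), the lowest incoming edge $uv$ and the lowest outgoing edge $vw$ form a cap. Replace one copy of $uvw$ with the taut path of $uvw$. The conditions are preserved at $v$ by (c), and at $u$ and $w$ by (a).

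Suppose next that $c(v)<k(v)$ and that $v$ is covered by $u_0\cdots u_j$. Let $o$ and $o'$ be the points where this cup meets the horizontal ray and the vertical ray that bound $\NW(v)$. Replace one copy of the cup with the taut paths of $u_0ov$ and $vo'u_j$. The two new edges at $v$ are highest, so the conditions at $v$ are preserved by (b). At $u_0$ and $u_j$ they are preserved by (a). At every other $u_i$ we delete the two lowest edges, since the region that the cup cuts off is empty. These edges form a cup, so by (c) only $c(u_i)$ decreases.

Both operations preserve the excesses, and so both contradict the choice of $F$.
\end{proof}

Let $\Pi$ be a simple polygon with vertices in $S$, and let $X$ be the set of points of $S$ in its interior. We call $\Pi$ a \emph{funnel} if $X$ is partitioned into \emph{cells}, whose convex hulls are pairwise disjoint and lie inside $\Pi$, and every cell is of one of the following two kinds.
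\begin{itemize}
\item A \emph{rising cell} is partitioned into pairwise non-crossing rising caps. No segment of positive slope that is an edge of $\Pi$, or that joins two points of another rising cell, passes above any of its points.
\item A \emph{falling cell} satisfies the mirror image of this condition with respect to the $x$-axis. In particular, it is partitioned into falling cups.
\end{itemize}
We refer to these caps and cups as the \emph{chains} of the funnel.

\begin{lemma}\label{le:funnel}
For every $\eps>0$ there is a constant $D$ with the following property. Let $\Pi$ be a funnel with a set $X$ of $m$ interior points and with $r$ chains. Let $G$ be a $W$-graph on $S$ that contains the boundary of $\Pi$ and has no edge inside $\Pi$. Then
\[ \log\sum_A t^{|A|}\ \ge\ \omega(X)-\eps m-D\sqrt{rm}, \]
where the sum is over the multisets $A$ of edges inside $\Pi$, each with an endpoint in $X$, for which $G\cup A$ is a $W$-graph.
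\end{lemma}
\begin{proof}
We assign labels to the points of $X$ and construct a multiset $A$ that encodes them. We describe the construction for rising cells. Falling cells are treated by the mirror image.

\smallskip\noindent\emph{The labels.}
Choose an integer $B$ so large that the labels for $v$ with $|\sigma|,k,k'\le B$ have total weight at least $e^{\omega(v)-\eps}$. Give every inner vertex of every chain such a label, arbitrarily. For a chain $v_1\cdots v_\ell$ with $\ell\ge3$, put $s_i=\sigma(v_2)+\cdots+\sigma(v_i)$ for $1\le i<\ell$, and $R=\max_i|s_i|$. Take $B+R+s_i$ copies of the edge $v_iv_{i+1}$. Give $v_1$ and $v_\ell$ the label $(\sigma,0,0)$, where $\sigma$ is the resulting excess. These two labels together cost at most $B+2R$. Shorter chains get no edges, and their points get the label $(0,0,0)$.

At an inner vertex of a chain we now have $c=0$ and $c'\ge B$. Thus every cell carries an admissible flow, and we replace it with the flow given by Lemma~\ref{le:flow}. Flows of different cells do not cross. Every $v\in W$ is pointed in its flow. Indeed, if $\mu(v)=0$, then all its edges lie in one quadrant. If $\mu(v)>0$ and $k'(v)=0$, then its two lowest edges form a cup. If $k'(v)>0$, then $k(v)=0$, so its two highest edges form a cap.

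\smallskip\noindent\emph{The additional edges.}
Add all the flows to $G$, and then visit the points of $X$ from left to right. Suppose that the current point $v$ has $c(v)<k(v)$. We claim that there is a point $u\in\NW(v)$ such that $vu$ crosses no edge of the current graph, and such that $u$, if it is pointed, remains pointed when $vu$ is inserted. We then insert $k(v)-c(v)$ copies of $vu$. All the earlier additional edges lie to the left of $v$, so the only other edges at $v$ are those of its flow. If $v\in W$, then $k'(v)=0$, and these edges lie in one quadrant or above a line of positive slope through $v$. Hence $v$ also remains pointed.

Suppose that the claim fails. Then every point $u\in\NW(v)$ that is visible from $v$ has a reflex angle that contains the direction to $v$, and the two edges that bound this angle are on different sides of the line $uv$. Rotate a ray from $v$ clockwise, from west to north. The first edge that it hits can change only at a visible point, where it passes from one of these two edges to the other. So the first point hit moves along a path $u_0\cdots u_j$ that turns left at each inner vertex, and its inner vertices are in $\NW(v)$.

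When the ray has direction $\varphi\in[\pi/2,\pi]$, the edge that it hits is traversed in a direction $\theta\in(\varphi-\pi,\varphi)$. The first edge thus has $\theta>0$ and the last edge has $\theta<\pi/2$. Since $\theta$ increases at every inner vertex, the path is a rising cup, and $u_0\prec v\prec u_j$.

The last edge of the path passes above $v$, so it is not an additional edge. It has a positive slope, so by the definition of a rising cell it belongs to the flow of the cell of $v$. An edge of positive slope whose right endpoint is in this cell also belongs to this flow. By backward induction the whole path belongs to it. The region between $v$ and the path is visible from $v$, and so it is empty. Hence $v$ is covered, contrary to Lemma~\ref{le:flow}. This proves the claim.

\smallskip\noindent\emph{Counting.}
Let $A$ consist of the flows and the additional edges. Then $G\cup A$ is a $W$-graph. The flow of a rising cell is the set of edges of $A$ that join two of its points and have a positive slope, and likewise for falling cells. Every other edge of $A$ was inserted by its right endpoint. The flows determine $\sigma(v)$, $c(v)$, and $c'(v)=k'(v)$. (For $v\in W$ the choice of pairing does not matter, since $v$ is pointed in its flow.) The additional edges then determine $k(v)$. So different labelings give different multisets $A$.

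The degree of $v$ in its flow is $|\sigma(v)|+2c(v)+2c'(v)$. It follows that $|A|$ is exactly the total cost of the labels. Choose the labels of the inner vertices independently at random, with probabilities proportional to $t^{\mathrm{cost}}$. The numbers $\sigma(v_i)$ are then independent and symmetric, so Doob's maximal inequality gives $\mathbb E R\le 2B\sqrt\ell$. The expected total cost of the ends of the chains is therefore at most $5B\sum\sqrt\ell\le 5B\sqrt{rm}$. By Jensen's inequality,
\[ \log\sum_A t^{|A|}\ \ge\ \omega(X)-\eps m-2r\omega_0-5B\log(1/t)\sqrt{rm}. \]
Since $r\le\sqrt{rm}$, the lemma follows.
\end{proof}

Let $z$ be a corner of a triangle $\Delta$. A set of interior points, sorted by angle around $z$, is a \emph{$z$-cap} if each of its inner points lies in the triangle spanned by $z$ and the two neighboring points.

It is convenient to \emph{place $z$ on top}, as follows. Apply a projective transformation that sends $z$ to infinity and $\Delta$ to a vertical half-strip over the opposite side. Apply a shear so that every two of the remaining points span a positive slope. Finally, put $z$ directly above the left corner, and so high that the original order type is restored. The $z$-caps are now exactly the caps, and all of them are rising. Given any partition of its interior points into non-crossing $z$-caps, $\Delta$ is a funnel with a single rising cell. Lemma~\ref{le:funnel} thus implies the following.

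\begin{corollary}\label{co:apex}
For every $\eps>0$ there is a $\gamma>0$ with the following property. If $|\Delta|\ge1/\gamma$, and the interior points of $\Delta$ can be partitioned into at most $\gamma|\Delta|$ pairwise non-crossing $z$-caps for a corner $z$, then $\df(\Delta)\le\eps|\Delta|$.
\end{corollary}

\section{Cutting a point set by a line}\label{sec:cut}

The two parts into which a line divides a set may have very large hulls. The next lemma shows that the points responsible for this can be put into two funnels.

\begin{lemma}\label{le:cut}
For every $\xi>0$ there is a constant $K_0$ with the following property. Let a line divide $S$ into nonempty parts $S^-$ and $S^+$, and let $T\subseteq S$ consist of at most three points. Then there are sets $C^\pm\subseteq S^\pm$ such that $T\subseteq C^-\cup C^+$, $\;C^\pm=S\cap\conv C^\pm$, $\;h(C^\pm)\le h(S)+K_0$, and
\[ \df(S)\le\df(C^-)+\df(C^+)+\xi|S|. \]
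\end{lemma}
\begin{proof}
Rotate the line until it passes through points $o^-\in S^-$ and $o^+\in S^+$ while still weakly separating the two parts. Regard it as horizontal, with $S^-$ below it. Two hull edges of $S$ join $S^-$ to $S^+$, a left one $a^-a^+$ and a right one $b^-b^+$. Some of these six points may coincide. The parts of the boundaries of $\conv S^-$ and $\conv S^+$ that face each other form four \emph{arcs}, from $a^\pm$ to $o^\pm$ and from $o^\pm$ to $b^\pm$.

To \emph{peel} an arc, we remove those of its inner vertices that are not in $T$. They form a \emph{layer}. We then replace the arc with the new hull boundary between the same endpoints. The \emph{$K$-shell} of an arc is the set of points removed by peeling it for as long as the next layer has more than $K$ points. The four arcs are peeled independently of each other.

Let $J\ge4$ be a large integer. The total size of the four $K$-shells does not increase with $K$. So for some $K\in\{J,J^2,\ldots,J^J\}$, at most $|S|/J$ points lie in a $K$-shell and not in a $JK$-shell. Delete these points from $S$. Let $C^\pm$ be $S^\pm$ without its two $K$-shells. Each of the four final arcs has at most $K+3$ inner vertices, and only hull vertices were ever peeled. The sets $C^\pm$ therefore have the first three properties, with $K_0=2J^J+7$.

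The segment $o^-o^+$ divides the part of $\conv S$ between $\conv C^-$ and $\conv C^+$ into a left polygon and a right polygon. (One of them is empty if $o^-o^+$ is a hull edge.) We claim that the left polygon is a funnel, if we take the lines $a^-a^+$ and $o^-o^+$ as the $y$-axis and the $x$-axis.

In these coordinates, the arc from $a^-$ to $o^-$ is a rising cap at every stage of the peeling. Cut its $JK$-shell by vertical lines through the vertices of the final arc, and take the resulting parts as rising cells. This divides each layer into at most $K+4\le 2K$ rising caps. The cells lie in different vertical strips, above the final arc and below the $x$-axis. Symmetrically, the $JK$-shell of the arc from $a^+$ to $o^+$ gives falling cells. The only edges of the polygon with a positive slope are those of the lower arc, and they pass below the rising cells. The mirror statement holds for the upper arc. So the polygon is a funnel. Every layer has more than $JK$ points, so this funnel has at most $2|S|/J$ chains. The same holds for the right polygon, in its own coordinates.

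Take any $W$-graphs $G^-$ on $C^-$ and $G^+$ on $C^+$, and add the boundaries of the two polygons. The result is a $W$-graph. Indeed, $a^\pm$ and $b^\pm$ are hull vertices of $S$, the segment $o^-o^+$ is tangent to both $\conv C^-$ and $\conv C^+$, and the other vertices of the polygons are hull vertices of $C^-$ or $C^+$. Apply Lemma~\ref{le:funnel} to the left funnel and then to the right one, and finally remove the added boundary edges. The four parts of the resulting $W$-graph can be told apart by the endpoints of their edges. Together with~\eqref{eq:delete}, this gives
\[ \df(S)\le\df(C^-)+\df(C^+)+\Bigl(\omega_0/J+\eps+2D\sqrt{2/J}\Bigr)|S| .\]
We choose $\eps=\xi/2$, which determines $D$, and then choose $J$ sufficiently large.
\end{proof}

From now on we assume, for a contradiction, that $\delta>0$. A triangle $\Delta$ is \emph{$\eta$-tight} if $|\Delta|\ge1/\eta$ and $\df(\Delta)\ge(\delta-\eta)|\Delta|$. By the definition of $\delta$, such triangles exist for every $\eta>0$. A statement holds for every \emph{sufficiently tight} triangle if it holds for all $\eta$-tight triangles, for some $\eta>0$ that depends only on $t$ and on the parameters of the statement.

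\begin{lemma}\label{le:tight}
For every $\xi>0$ and every $j$ there is a constant $M$ such that every sufficiently tight triangle $\Delta$ has the following properties.
\begin{enumerate}[(i)]
\item Every subtriangle $\Delta'$ with $|\Delta'|\ge\xi|\Delta|$ is $\xi$-tight.
\item For any $j$ lines there are at most $M$ subtriangles, whose interiors are pairwise disjoint and avoid the lines, and which contain in their interiors all but at most $\xi|\Delta|$ of the interior points of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta$ be $\eta$-tight, let $m=|\Delta|$, and let $\xi'>0$ be small. Shift the lines slightly so that they miss the points. Apply Lemma~\ref{le:cut}, with parameter $\xi'$, to the first line, then to the second line in each resulting set that it divides, and so on. We obtain at most $2^j$ sets $C_i$, with disjoint hulls of at most $3+jK_0$ vertices each, such that
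\[ (\delta-\eta)m\le\df(\Delta)\le\sum_i\df(C_i)+j\xi'(m+3). \]
By Lemma~\ref{le:triangles} we have $\df(C_i)\le(\delta+\xi')|C_i|+O(1)$, where the constant depends only on $\xi'$ and $j$. For large $m$, it follows that at most $(\eta+(j+2)\xi')m/\delta$ points belong to no $C_i$. Triangulating the hulls of the sets $C_i$ by diagonals gives (ii).

For (i), use three lines just outside the sides of $\Delta'$, and let $T$ be the set of corners of $\Delta'$. At every stage, the set that contains $T$ contains all the points of $\Delta'$. At the end it contains no other point. Bounding the deficiencies of the other sets as before, we get $\df(\Delta')\ge\delta|\Delta'|-(\eta+5\xi')m$ for large $m$. This suffices when $\eta+5\xi'\le\xi^2$.
\end{proof}

\section{Long caps in tight triangles}\label{sec:caps}

The \emph{density} in $\Delta$ of a family of $\ell$-point sets is the number of its members among the interior points of $\Delta$, divided by $|\Delta|^\ell$. We first show that a tight triangle has a large subtriangle in which long caps are rare. We then show that long caps are frequent in every tight triangle. All the subtriangles considered below contain at least a fixed fraction of the points. By Lemma~\ref{le:tight}(i), we may assume that they are as tight as we need.

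Let $\gamma<1$ be given by Corollary~\ref{co:apex} for $\eps=\delta/2$. Put $\kappa=\lceil2/\gamma\rceil$ and $L_0=3\kappa+2$.

\begin{lemma}\label{le:few}
For every $0<\beta<1$ there is an $\alpha>0$ with the following property. If $z$ is a corner of a sufficiently tight triangle $\Delta$, then $\Delta$ has a subtriangle with at least $\alpha|\Delta|$ interior points in which the $z$-caps of size $L_0$ have density less than $\beta$.
\end{lemma}
\begin{proof}
Place $z$ on top, and let $m=|\Delta|$. Choose $J$ with $(1-\beta)^J\le\gamma/6$, and put $\xi=\gamma/(6J)$. Let $M$ be given by Lemma~\ref{le:tight} for $\xi$ and $2\kappa+1$ lines, and put $\alpha=\xi/M^J$. Suppose that the caps of size $L_0$ have density at least $\beta$ in every subtriangle with at least $\alpha m$ interior points.

Consider such a subtriangle $\Delta'$, and let $m'=|\Delta'|$. Write the caps of size $L_0$ in the form
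\[ p_0,\,p_1,\,u_1,\,p_2,\,p_3,\,u_2,\,\ldots,\,p_{2\kappa-1},\,u_\kappa,\,p_{2\kappa},\,p_{2\kappa+1}. \]
Some choice of $p_0,\ldots,p_{2\kappa+1}$ extends to at least $\beta(m')^\kappa$ of them. Let $Q$ be the open convex region below the lines $p_{2i}p_{2i+1}$, for $0\le i\le\kappa$. Let $U_i$ be the set of interior points of $\Delta'$ that lie in $Q$ and above the line $p_{2i-1}p_{2i}$. The sets $U_1,\ldots,U_\kappa$ lie in disjoint vertical strips. Every extension has $u_i\in U_i$, so $|U_i|\ge\beta m'$ for every $i$.

Take the interior points of $\Delta'$ that lie in $Q$, and repeatedly remove their upper hull, for as long as it has at least $\kappa$ vertices. While $U_i$ still has points, the upper hull has a vertex in $U_i$. We therefore remove at least $\beta m'$ points, in pairwise non-crossing caps of size at least $\kappa$. The points that remain in $Q$ lie in the region $Q'$ on or below their upper hull, which has fewer than $\kappa$ vertices. The removed caps are contained in $Q\setminus Q'$.

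The regions $Q$ and $Q'$ are bounded by at most $2\kappa+1$ lines in total. Apply Lemma~\ref{le:tight}(ii) to $\Delta'$ and these lines, and keep the subtriangles that lie outside $Q$ or inside $Q'$. Their interiors are disjoint from the removed caps, and they contain all but at most $\xi m'$ of the points that were not removed.

We start with $\Delta$ and repeat this step for $J$ rounds, each time in all the subtriangles kept from the previous round. There are never more than $M^J$ of them. We abandon those with fewer than $\alpha m$ interior points. Each round then loses at most $2\xi m$ points, and at most $(1-\beta)^Jm$ points are left at the end. So all but at most $\gamma m/2$ points lie in pairwise non-crossing caps of size at least $\kappa$. Taking the other points as single-point caps, we obtain a partition into at most $\gamma m$ caps. Corollary~\ref{co:apex} now gives $\df(\Delta)\le\delta m/2$, contrary to tightness.
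\end{proof}

In the next three lemmas, the constants do not depend on the choice of coordinates.

\begin{lemma}\label{le:monotone}
For every $\beta>0$ there is an $\alpha>0$ such that every sufficiently tight triangle $\Delta$ has a subtriangle with at least $\alpha|\Delta|$ interior points in which the rising pairs or the falling pairs have density less than $\beta$.
\end{lemma}
\begin{proof}
Call a triangle \emph{mixed} if both densities are at least $\beta$. Let $\Delta'$ be mixed and sufficiently tight, with $m'=|\Delta'|$. Divide its interior points by a grid into $\lceil8/\beta\rceil$ rows and as many columns, of nearly equal sizes. Apply Lemma~\ref{le:tight}(ii) to the grid lines, with $\xi=\beta/4$. At most $\beta(m')^2/2$ pairs share a row, share a column, or contain a point outside the resulting $M$ subtriangles. Hence, with $\rho=\beta/(2M^2)$, there are two subtriangles with at least $\rho m'$ interior points each, one of which lies entirely to the south-west of the other. Similarly, there are two such subtriangles, one of which lies entirely to the north-west of the other.

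In the second pair, join a corner of one subtriangle to the three sides of the other. The three resulting triangles cover the latter. So $\Delta'$ has a subtriangle with at least $\rho m'/3$ interior points that lies to the north-west of one of its own corners. It also has one that lies to the south-east of one of its own corners.

Let $j=2L_0$. If all the subtriangles of $\Delta'$ with at least $\rho^jm'$ interior points are mixed, then we can apply the first pair recursively, to depth $j$. This shows that the rising paths with $2^j$ vertices have density at least $\rho^{j2^j}$ in $\Delta'$. By the theorem of Erd\H{o}s and Szekeres~\cite{ES35}, any $4^{L_0}$ points contain a cup or a cap of size $L_0$. Therefore the densities in $\Delta'$ of the rising cups and of the rising caps of size $L_0$ add up to at least $2\beta_2$, where $\beta_2=\frac12\rho^{j2^j}\big/\binom{2^j}{L_0}$.

Let $\alpha_2$ be given by Lemma~\ref{le:few} for $\beta_2$. Put $\beta_1=\beta_2(\rho\alpha_2/3)^{L_0}$, and let $\alpha_1$ be given by Lemma~\ref{le:few} for $\beta_1$. Put $\alpha=\alpha_1\alpha_2\rho^{j+2}/9$, and suppose that every subtriangle of $\Delta$ with at least $\alpha|\Delta|$ interior points is mixed. We can then choose $\Delta\supseteq\Delta_1\supseteq\Delta_2\supseteq\Delta_3\supseteq\Delta_4$ as follows.
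\begin{itemize}
\item $\Delta_1$ lies to the north-west of its corner $z$, and $|\Delta_1|\ge\rho|\Delta|/3$.
\item In $\Delta_2$ the $z$-caps of size $L_0$ have density less than $\beta_1$, and $|\Delta_2|\ge\alpha_1|\Delta_1|$.
\item $\Delta_3$ lies to the south-east of its corner $z'$, and $|\Delta_3|\ge\rho|\Delta_2|/3$.
\item In $\Delta_4$ the $z'$-caps of size $L_0$ have density less than $\beta_2$, and $|\Delta_4|\ge\alpha_2|\Delta_3|$.
\end{itemize}
Every line of positive slope through an interior point of $\Delta_4$ passes below $z'$ and above $z$. So in $\Delta_4$ every rising cap is a $z'$-cap, and every rising cup is a $z$-cap. It follows that the $z$-caps of size $L_0$ have density more than $\beta_2$ in $\Delta_4$, and hence more than $\beta_1$ in $\Delta_2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{le:three}
There is a constant $\beta_3'>0$ such that the caps of size $3$ have density at least $\beta_3'$ in every sufficiently tight triangle.
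\end{lemma}
\begin{proof}
Apply Lemma~\ref{le:tight}(ii), with $\xi=1/2$, to three lines that each separate one corner from all the other points. We obtain constants $\eta_0$ and $M$ such that every $\eta_0$-tight triangle $\Delta$ has a subtriangle with at least $|\Delta|/(2M)$ interior points, whose corners are interior points of $\Delta$.

Let $m=|\Delta|$. By~\eqref{eq:delete}, there is a constant $0<\eta<1/2$ such that every $\eta$-tight triangle remains $\eta_0$-tight when at most $\eta m$ of its interior points are deleted. We repeatedly find a subtriangle as above and delete its corners. This gives $q=\lfloor\eta m/3\rfloor$ subtriangles with pairwise disjoint sets of corners, each with at least $m/(4M)$ interior points. By averaging, at least $m/(8M)$ points lie inside at least $d=q/(8M)$ of them.

Let $y$ be such a point. Every non-vertical line through $y$ has at least $d$ interior points of $\Delta$ below it. As the slope grows from $-\infty$ to $\infty$, the number of these points to the left of $y$ decreases to zero, and the number to the right of $y$ increases from zero, in steps of one. At some slope both numbers are at least $d/2-1$. Thus $y$ is the middle point of at least $(d/2-1)^2$ caps of size $3$.
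\end{proof}

\begin{lemma}\label{le:many}
For every $L\ge2$ there is a constant $\lambda_L>0$ such that the caps of size $L$ have density at least $\lambda_L$ in every sufficiently tight triangle.
\end{lemma}
\begin{proof}
We use induction on $L$. The case $L=2$ is trivial. Assume the claim for $L$, let $\Delta$ be sufficiently tight, and let $m=|\Delta|$.

Divide the interior points into $\lceil4/\beta_3'\rceil$ vertical slabs of nearly equal sizes. By Lemma~\ref{le:three}, at least $\beta_3'm^3/2$ caps of size $3$ meet three different slabs. So there are a constant $\alpha'>0$ and three slabs $S_1,S_2,S_3$, from left to right, such that at least $3\alpha'm^3$ of these caps have one point in each.

Let $q=\lceil\alpha'm\rceil$. For a given slope, consider the lowest line with at least $q$ points of $S_1$ on or below it, and the corresponding line for $S_3$. These lines move continuously, and they exchange their order as the slope goes from $-\infty$ to $\infty$. So for some slope they are the same line $\ell$. Fewer than $2\alpha'm^3$ of our caps have an endpoint strictly below $\ell$, and in each of the others the middle point is strictly above $\ell$. Hence at least $\alpha'm$ points of $S_2$ lie above $\ell$. Apply a shear that makes $\ell$ horizontal. This does not change the caps.

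Apply Lemma~\ref{le:tight}(ii) to $\ell$ and the two lines that bound $S_2$, with $\xi=\alpha'/2$. We obtain a subtriangle whose interior points belong to $S_2$, lie above $\ell$, and form at least a fixed fraction of all the points. By Lemma~\ref{le:monotone}, it has a subtriangle $\Delta'$, again with at least a fixed fraction of the points, in which the rising pairs or the falling pairs have density less than $\lambda_L/2$.

In the first case, the induction hypothesis implies that $\Delta'$ contains at least $\lambda_L|\Delta'|^L/2$ falling caps of size $L$. Each of them extends to the left by any of $q$ points of $S_1$ that lie on or below $\ell$, since the new edge has a positive slope. In the second case, $\Delta'$ contains as many rising caps, and we extend them to the right by points of $S_3$. Either way we get $\Omega(m^{L+1})$ caps of size $L+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:def}]
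Suppose that $\delta>0$. Take a sufficiently tight triangle and place one of its corners on top. By Lemma~\ref{le:few}, it has a subtriangle with at least a fixed fraction of its points in which the caps of size $L_0$ have density less than $\lambda_{L_0}$. By Lemma~\ref{le:tight}(i), this subtriangle is tight enough for Lemma~\ref{le:many}, which gives a contradiction. Hence $\delta=0$, and the theorem follows from Lemma~\ref{le:triangles}.
\end{proof}

This completes the proofs of Theorem~\ref{th:main} and Corollary~\ref{co:main}. \vspace{2mm}

\noindent{\bf Remark.}
Two questions remain open. (i) Our proof gives no useful rate for the $o(1)$ terms. We do not know whether $\ppt(S)=\Omega^*(8^N)$ for every set with a triangular hull. (ii) Theorem~\ref{th:main} does not determine the minimum when a fixed fraction of the points lie on the hull. An interior point can then contribute a factor smaller than $8$. For $i\le h$, the almost convex sets of~\cite{AOSS08} with $h$ hull vertices and $i$ interior points have only $\Theta^*(4^h7^i)$ pointed pseudo-triangulations. It is suggested there that these sets are extremal.

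\begin{thebibliography}{99}

\bibitem{AAKS04}
O.~Aichholzer, F.~Aurenhammer, H.~Krasser, and B.~Speckmann,
Convexity minimizes pseudo-triangulations,
\emph{Comput. Geom.} 28 (2004), 3--10.

\bibitem{AOSS08}
O.~Aichholzer, D.~Orden, F.~Santos, and B.~Speckmann,
On the number of pseudo-triangulations of certain point sets,
\emph{J. Combin. Theory Ser. A} 115 (2008), 254--278.

\bibitem{BSS13}
M.~Ben-Ner, A.~Schulz, and A.~Sheffer,
On numbers of pseudo-triangulations,
arXiv:1210.7126, 2012.

\bibitem{CSSZ26}
A.~Chen, T.~Saini, A.~Sheffer, and A.~Zhang,
The minimum number of plane graphs for sets with small hulls,
arXiv:2606.29446, 2026.

\bibitem{ES35}
P.~Erd\H{o}s and G.~Szekeres,
A combinatorial problem in geometry,
\emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{GNT00}
A.~Garc\'ia, M.~Noy, and J.~Tejel,
Lower bounds on the number of crossing-free subgraphs of $K_N$,
\emph{Comput. Geom.} 16 (2000), 211--221.

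\bibitem{PS98}
J.~Pach and J.~Solymosi,
Canonical theorems for convex sets,
\emph{Discrete Comput. Geom.} 19 (1998), 427--435.

\bibitem{RRSS01}
D.~Randall, G.~Rote, F.~Santos, and J.~Snoeyink,
Counting triangulations and pseudo-triangulations of wheels,
\emph{Proc. 13th Canadian Conf. Comput. Geom.} (2001), 149--152.

\bibitem{RSS08}
G.~Rote, F.~Santos, and I.~Streinu,
Pseudo-triangulations --- a survey,
\emph{Contemp. Math.} 453 (2008), 343--410.

\bibitem{RWWX03}
G.~Rote, C.~A.~Wang, L.~Wang, and Y.~Xu,
On constrained minimum pseudotriangulations,
\emph{Proc. COCOON 2003}, LNCS 2697, 445--454.

\end{thebibliography}

\end{document}
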